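# An exact duality between deposition growth models in all dimensions. Do overhangs change the exponents?

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that ballistic deposition, which forms overhangs, becomes a restricted solid on solid model, which forms none, when height and time are exchanged. For rods of exponential or geometric length, the two models can be given the same rods and the same rain. In every dimension they then have the same exponents and, up to a reflection and a change of units, the same scaling limits whenever these exist. Each of the two standard models with particles of fixed size also has an exact partner of the other type. The presence of overhangs therefore does not determine the universality class.

---

A surface built from randomly arriving particles becomes rough as it grows. Let $h(x,t)$ be its height above $x\in\mathbb Z^d$, where $d$ is the dimension of the substrate. Its roughness is measured by the width $\sigma(t)=(\operatorname{Var}h(0,t))^{1/2}$ and by $G(x,t)=\|h(x,t)-h(0,t)\|_2$, where $\|X\|_q=(\mathbb E|X|^q)^{1/q}$. Following Family and Vicsek [1], we say that the surface *scales* with exponents $\alpha,z>0$ and function $f$ if $\sigma(t)=O(t^\beta)$, with $\beta=\alpha/z$, and

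$$\ell^{-\alpha}G(\ell e_1,t)\to f(u)\quad\text{as }\ell\to\infty,\ t/\ell^z\to u\in(0,\infty).\tag{1}$$

In ballistic deposition (BD) a particle stays where it first touches the deposit, and may leave a void below it [2]. In restricted solid on solid (RSOS) growth it lands on its own column, and is accepted only at a local minimum [3]. Both were expected to follow the Kardar-Parisi-Zhang (KPZ) equation [4]. Ko and Seno [5], however, measured $\alpha=0.45$, $0.26$ and about $0.12$ for BD in $d=1,2,3$, against $0.50$, $0.40$ and $0.29$ for RSOS growth. They concluded that overhangs change the universality class.

Later simulations attributed the discrepancy to a large intrinsic width and recovered the KPZ values [6], but this evidence is numerical. Rigorous work has given a law of large numbers for BD [7], a stationary state [8], and, for each model separately, variance bounds of order $t$ from above and of order $\log t$ from below in $d=1$ [9,10]. These bounds are too far apart to compare exponents.

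In this Letter we compare the two kinds of growth exactly, in all dimensions. We show that the models in each row of Table 1 have the same scaling behaviour. In the first two rows they have the same particles and the same rain, and differ only in the rule for attachment. We do not compute the exponents, and we do not prove that the two fixed-size models of Ref. [5], which lie in different rows, have equal exponents. We do prove that overhangs cannot account for a difference between them.

TABLE 1. Equivalent pairs of models. The rain and the shapes $w$ are defined below.

| Rain | Shape $w(k)$ | Surface $h$, with overhangs | Partner $T$, without overhangs |
|---|---|---|---|
| Poisson | one exponential length of mean 1 | BD of exponential rods | RSOS, same rods and rain |
| Bernoulli($p$) | one geometric length of mean $1/p$ | BD of geometric rods | RSOS, same rods and rain |
| Poisson | $1$ | BD of cubes sticking at corners | time horizon model [11] |
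| Poisson | $(1-k\cdot k/n^2)^{1/2}$ for $k\cdot k\le n^2$ | BD of Ref. [5] with $n$ subdivisions | RSOS of exponential rods with fixed delays |
| Bernoulli($1$) | one exponential length of mean 1 | synchronous BD of exponential rods | Kim-Kosterlitz RSOS [3] |

Let $\mathcal N\subset\mathbb Z^d$ be a finite symmetric set containing $0$ and the unit vectors. In Table 1, except for the fourth row, it consists of $0$ and its nearest neighbours. Particles reach different columns independently. They arrive either at the times of a Poisson process of rate one, or with probability $p\in(0,1]$ at each positive integer time (Bernoulli rain).

The $j$th particle in column $x$ arrives at time $t_{x,j}$ and has a shape $w_{x,j}(k)\ge0$, $k\in\mathcal N$. The shapes are independent of each other and of the rain. Their common law is invariant under $k\to-k$, with $w(0)>0$ and $\mathbb Ee^{\lambda w(k)}<\infty$ for some $\lambda>0$. The ballistic surface starts from $h=0$, and the particle raises column $x$ to

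$$b_{x,j}=\max_{k\in\mathcal N}\big[h(x+k,t_{x,j}-)+w_{x,j}(k)\big].\tag{2}$$

If $w(k)$ does not depend on $k$, the particle is a rod which stops at the highest top in its neighbourhood. The fourth row describes spheres, and for $n=1$ it is the usual lattice model. Our height is always that of the last particle in the column, whereas Ref. [5] records the landing height of a test particle.

The partner surface $T(x,a)$ evolves in a time $a\ge0$. Put $t_{x,0}=0$ and regard the gaps $t_{x,j}-t_{x,j-1}$ as the lengths of rods. Initially each column holds its first rod, so $T(x,0)=t_{x,1}$. A column $x$ of height $t_{x,j}$ receives its next rod, directly on top, as soon as every column $x+k$, $k\in\mathcal N$, has had height at least $t_{x,j}$ for a duration $w_{x,j}(k)$. Both surfaces are right-continuous in their time variables.

Thus only local minima of $T$ grow, and no void is ever formed. A column exceeds a neighbour by at most the length of its top rod, which for unit rods is the restriction of Ref. [3].

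When $w(k)$ does not depend on $k$, a column grows a time $w$ after becoming a local minimum, and it remains one while it waits. Exponential and geometric waiting times have no memory. They therefore describe Poisson and Bernoulli rain in which a rod is rejected unless it falls on a local minimum. This identifies the partners in rows 1, 2 and 5. For $w=1$, all local minima advance together at integer times by exponential amounts, which is the model of Ref. [11].

**Theorem 1.** *Almost surely, for all $x$ and all $t,a\ge0$,*

$$h(x,t)>a\iff T(x,a)\le t.\tag{3}$$

Write $m(t)=\mathbb Eh(0,t)$. We show below that the velocity $v=\lim m(t)/t$ exists and is finite and positive. To compare roughness, take any finite set $A$ of columns and $1\le j<|A|$. Let $\Delta(t)$ be the gap between the $j$th and $(j+1)$th *lowest* values of $h(\cdot,t)$ on $A$. Let $\tilde\Delta(a)$ be the gap between the $j$th and $(j+1)$th *highest* values of $T(\cdot,a)$ on $A$. Put $I(t)=\int_0^t\mathbb E\Delta$ and $\tilde I(a)=\int_0^a\mathbb E\tilde\Delta$.

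**Theorem 2.** *For $0<\varepsilon<v$ there are $C,c>0$, independent of $A$, $j$ and $t$, such that*

$$\tilde I((v-\varepsilon)t)-C|A|e^{-ct}\le I(t)\le\tilde I((v+\varepsilon)t)+C|A|e^{-ct}.\tag{4}$$

*Consequently the saturated values obey $\langle\Delta\rangle=v\langle\tilde\Delta\rangle$, where $\langle\cdot\rangle$ is the upper limit of the time average of the expectation. The same holds for lower limits. All these statements also hold on any torus in which $\mathcal N$ embeds, with the velocity of that torus and constants depending on it.*

For a pair of columns this gives

$$\langle|h(x)-h(0)|\rangle=v\,\langle|T(x)-T(0)|\rangle\tag{5}$$

at every separation, with no correction term. The roughness exponents defined by mean absolute differences are therefore equal. Taking $A$ to be a whole torus shows that the mean sorted height profiles are mirror images, up to a shift and the factor $v$.

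The next result compares the fluctuations themselves.

**Theorem 3.** *On $\mathbb Z^d$, for $q\ge1$ and $\delta>0$ there is $C$ such that, for all $x$, $t\ge2$ and $0\le a\le2vt$,*

$$\big\|\,(h(x,t)-a)+v\,(T(x,a)-t)\,\big\|_q\le\delta\,\|h(x,t)-a\|_q+C\log t.\tag{6}$$

Let $\tilde\sigma$ and $\tilde G$ be the width and correlation function of $T$.

**Corollary.** *In every dimension:*

(i) *The growth exponents agree. That is, $\log(1+\sigma(t))/\log t$ and $\log(1+\tilde\sigma(a))/\log a$ have the same upper limit and the same lower limit.*

(ii) *The surface $h$ scales with $(\alpha,z,f)$ if and only if $T$ scales with $(\alpha,z,\tilde f)$, where $\tilde f(u)=f(u/v)/v$.*

(iii) *Along any sequence of times with $\sigma(t)/\log t\to\infty$, the fields*

$$\frac{h(\cdot,t)-m(t)}{\sigma(t)}\quad\text{and}\quad-\frac{v\,[T(\cdot,m(t))-t]}{\sigma(t)}$$

*have the same limits in finite-dimensional distribution, under any rescaling of space.*

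Several ingredients have precedents. The mapping in row 5 is the known waiting time representation of RSOS growth [12]. The combinatorics of row 3 is the decomposition of a heap of pieces into levels [13], and growth of local minima by random amounts comes from the study of parallel simulation [11,14]. Heights were exchanged with hitting times in Refs. [9,10] to transfer bounds up to constants. Lemmas 1–3 below are estimates of a standard kind [7,9], and Lemma 4 sharpens a restarting argument of Ref. [10]. Combining a pathwise inequality with an opposite inequality in law is an idea from the theory of slow decorrelation [15]. To our knowledge, the equivalences in the first two rows and the sharp comparisons (4)–(6) are new.

We now give the proofs. The letters $C,c$ denote positive constants which may depend on the model and on $\varepsilon,\delta,q$, but not on times or heights. The norm $|\cdot|$ on $\mathbb Z^d$ is the $\ell^1$ norm. Rain in disjoint time intervals is independent, and has the same law in all intervals of a given integer length.

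A *path* from $(y,s)$ to $(x,t)$ is a sequence of arrivals $(x_1,t_1),\dots,(x_N,t_N)$ with $s<t_1<\dots<t_N\le t$, $x_N=x$ and $x_{i-1}-x_i\in\mathcal N$, where $x_0=y$. Its weight is $\sum_iw_i(x_{i-1}-x_i)$, with $w_i$ the shape of the $i$th arrival. The empty path is allowed when $y=x$. Let $\Gamma(y,s;x,t)$ be the largest weight, or $-\infty$ if there is no path. Iterating (2) gives

$$h(x,t)=\max_y\big[h(y,s)+\Gamma(y,s;x,t)\big].\tag{7}$$

Let $\rho_t$ be the largest $|y|$ for which there is a path from $(y,0)$ to $(0,t)$.

**Lemma 1.** *Almost surely only finitely many paths end at any $(x,t)$. There are constants $B,\kappa$ such that*

$$\mathbb P(h(0,t)\ge r)\le e^{Bt-\lambda r},\qquad\mathbb P(\rho_t\ge r)\le e^{Bt-\lambda r}.\tag{8}$$

*If $\tau\ge\kappa|x-y|$ is an integer, there is a path from $(y,s)$ to $(x,s+\tau)$ with probability at least $1-e^{-c\tau}$.*

*Proof.* Put $B=\sum_{k\in\mathcal N}\mathbb Ee^{\lambda(w(k)+|k|)}$. Sum $e^{\lambda(\text{weight}+|y|)}$ over the paths with $N$ arrivals from time $0$ to $(0,t)$, where $y$ is the starting site. For either rain the expectation is at most $(Bt)^N/N!$. Summing over $N$ gives finiteness, and Markov's inequality gives (8).

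For the last claim, follow a shortest lattice route from $y$ to $x$, taking at each new site the next arrival there. This fails only if a Poisson variable of mean $\tau$, or a binomial variable of mean $p\tau$, is less than $|x-y|$. Take $\kappa=2$ or $2/p$ respectively. ∎

*Proof of Theorem 1.* Let $b'_{x,j}$ be the time of the $j$th growth event of $T$ at $x$, and put $b'_{x,0}=b_{x,0}=0$. Fix $x,j,k$, and let $i$ be the number of arrivals in column $x+k$ strictly before $t_{x,j}$.

After $i'$ growth events, the height of $T$ in that column is $t_{x+k,i'+1}$. It therefore first reaches or exceeds $t_{x,j}$ at time $b'_{x+k,i}$. In the ballistic model, $h(x+k,t_{x,j}-)=b_{x+k,i}$. Hence the rule for $T$ is exactly the recursion (2), with $b'$ in place of $b$. By Lemma 1 this recursion terminates, so both models are well defined and $b'=b$.

Since $w(0)>0$, the $b_{x,j}$ increase strictly to infinity in $j$. If $b_{x,j-1}\le a<b_{x,j}$, then $T(x,a)=t_{x,j}$, while $h(x,t)>a$ holds precisely when $t\ge t_{x,j}$. ∎

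To see that $v$ exists, let $s,t$ be integers and choose $y$ in (7) to maximise $\Gamma(y,s;0,s+t)$. This choice is independent of the rain up to time $s$, so $m(s+t)\ge m(s)+m(t)$. Superadditivity and monotonicity show that $m(t)/t$ converges. The limit is finite by (8), and positive because $w(0)>0$.

**Lemma 2.** *For $0<\varepsilon<v$, all $t$ and all integers $s\ge0$,*

$$\mathbb P\big(\Gamma(0,t;0,t+s)\le(v-\varepsilon)s\big)\le Ce^{-cs}.$$

*Proof.* We may take $t=0$. Fix an integer $K$ with $m(K)\ge(v-\varepsilon/3)K$. Put $\eta=\varepsilon/(3v)$ and $J=\lfloor(1-\eta)s/K\rfloor$.

Go backwards from $(0,s)$ through $J$ blocks of duration $K$. In each block follow a heaviest path ending at the current site, choosing uniformly among the optimal starting sites. The pairs of weight and displacement are independent and identically distributed, with exponential tails by (8). The displacement has mean zero by symmetry, and the total weight has mean $Jm(K)\ge(v-2\varepsilon/3)s-vK$.

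By Chernoff's bound, except with probability $Ce^{-cs}$, the total weight exceeds $(v-\varepsilon)s$ and the site $y$ reached has $|y|\le\eta s/\kappa$. The unused time interval has length at least $\eta s$ and independent rain. By Lemma 1 it joins $0$ to $y$ except with probability $e^{-c\eta s}$. The joining path has nonnegative weight. ∎

In particular $\mathbb E(v-h(0,t)/t)_+\to0$. Since $m(t)/t\to v$, it follows that $h(0,t)/t\to v$ in probability.

**Lemma 3.** *For $\varepsilon>0$ and all $s,r\ge0$,*

$$\mathbb P\big(h(0,s)\ge(v+\varepsilon)s+r\big)\le Ce^{-cr}.$$

*Proof.* Fix $\eta>0$ with $\kappa d\eta v<\varepsilon/2$. For a large integer $K$, divide $\mathbb Z^d$ into cubes of side $\lceil\eta K\rceil$, and let $Q$ be the cube containing $0$. Put $H=\max_{x\in Q}h(x,K)$. Consider the paths from time $0$ that end in $Q$ at time $K$. Let $\rho$ be their largest displacement and $M$ the number of cubes in which they start. Then $M\le(2\rho/(\eta K)+3)^d$.

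With probability tending to one as $K\to\infty$, every site of $Q$ is joined to $0$ within a further time $\tau=\lceil\kappa d\eta K\rceil$. On that event $H\le h(0,K+\tau)$. Hence $H\le(v+\varepsilon/2)K$ with probability tending to one.

For $u\ge u_0=2B/\lambda$, (8) gives

$$\mathbb P(H\ge uK)+\mathbb P(\rho\ge uK)\le2|Q|e^{-\lambda uK/2}.$$

Thus $M\le M_0=(2u_0/\eta+3)^d$ with probability tending to one. The same bound shows that, for each fixed $\theta>0$, the variable $Me^{\theta H/K}$ has bounded second moment as $K\to\infty$. Therefore

$$\limsup_{K\to\infty}\mathbb E\big[Me^{\theta H/K}\big]\le M_0e^{\theta(v+\varepsilon/2)}.$$

Choose $\theta$ with $M_0<e^{\theta\varepsilon/2}$, and then fix $K$ so that the expectation is at most $e^{\theta(v+\varepsilon)}$.

Cut a path ending at $(0,JK)$ at the multiples of $K$, and sum over the sequences of cubes it may occupy at those times. Independence of the blocks and translation invariance give

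$$\mathbb Ee^{\theta h(0,JK)/K}\le\big(\mathbb E[Me^{\theta H/K}]\big)^J\le e^{\theta(v+\varepsilon)J}.$$

Take $J=\lceil s/K\rceil$ and apply Markov's inequality. ∎

On a fixed torus these proofs simplify. The joining path in Lemma 2 has bounded length. In Lemma 3 the whole torus serves as $Q$, and $M=1$.

*Proof of Theorem 2.* Let $\mathcal D$ be the set of points $(s,a)$ in the positive quadrant for which exactly $j$ columns $x\in A$ satisfy $h(x,s)\le a$. Its section at fixed $s$ has length $\Delta(s)$. By (3), these are the same columns that satisfy $T(x,a)>s$, so its section at fixed $a$ has length $\tilde\Delta(a)$.

Thus $I(t)$ and $\tilde I(a)$ are the expected areas of the same region, cut off in two different directions. Bounding the part kept by one cut and removed by the other gives

$$I(t)-\tilde I(a)\le t\,|A|\,\mathbb E(h(0,t)-a)_+,$$

$$\tilde I(a)-I(t)\le a\,|A|\,\mathbb E(T(0,a)-t)_+=a\,|A|\int_t^\infty\mathbb P(h(0,s)\le a)\,ds.$$

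In the first line take $a=(v+\varepsilon)t$ and use Lemma 3 with $\varepsilon/2$. In the second take $a=(v-\varepsilon)t$ and use Lemma 2 with $\varepsilon/2$, noting that $h(0,s)\ge\Gamma(0,0;0,\lfloor s\rfloor)$. This proves (4). To obtain the saturated values, divide by $t$, let $t\to\infty$, and then let $\varepsilon\to0$. ∎

Theorem 3 requires control of the growth over intervals as short as the fluctuations. Lemma 2 bounds this growth from below. An upper bound is harder, since a single particle sticking to the top of a cliff raises its column by a large amount. We avoid the difficulty by inserting the extra time at the start of the growth, when the surface is flat. This gives an upper bound in law.

**Lemma 4.** *For $\varepsilon>0$ and $q\ge1$ there is $C$ such that, for $t\ge2$, $0\le t'\le t$, integers $s\ge0$ and all real $u$,*

$$\mathbb P\big(h(0,t'+s)>u+(v+\varepsilon)s+C\log t\big)\le\mathbb P\big(h(0,t')>u\big)+t^{-q}.\tag{9}$$

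*Moreover, $m(t+1)-m(t)\le C\log t$.*

*Proof.* By (7),

$$h(0,t'+s)\le\max_y\Gamma(y,s;0,t'+s)+\max_{y\in S}h(y,s),$$

where $S$ is the set of sites with a path from time $s$ to $(0,t'+s)$. The first term has the law of $h(0,t')$.

By (8), for a suitable $C_1$ the set $S$ lies within distance $C_1t$ of the origin, except with probability $t^{-q}/2$. By Lemma 3 and a union bound, all heights $h(y,s)$ in that ball are at most $(v+\varepsilon)s+C\log t$, except with probability $t^{-q}/2$. This proves (9).

For the last claim take $s=1$ and $t'=t$. Integrate (9) over $0\le u\le C_2t$ with $C_2$ large, and bound the remaining tail by (8). ∎

*Proof of Theorem 3.* Take $x=0$ and write

$$T=T(0,a),\qquad X=h(0,t)-a,\qquad Y=v(t-T).$$

By (3), $XY\ge0$, so $|X-Y|=\big||X|-|Y|\big|$. Fix $0<\varepsilon<1/2$. We apply the lemmas with $\varepsilon v$ in place of $\varepsilon$.

We first bound $|X|$ from below, pathwise. Let $R\ge0$ be the supremum of the quantities

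$$(1-\varepsilon)vs-\Gamma(0,t;0,t+s)\quad(s\ge0),\qquad(1-\varepsilon)vs-\Gamma(0,t-s;0,t)\quad(0\le s\le t),$$

over integers $s$. These $\Gamma$ are nonnegative, so $R>r$ requires $s>r/v$. Lemma 2 then gives $\mathbb P(R>r)\le Ce^{-cr}$, and hence $\|R\|_q\le C$.

If $X>0$, take $s=\lfloor t-T\rfloor$. Then $h(0,t-s)>a$, so $X\ge\Gamma(0,t-s;0,t)$. If $X\le0$, take $s=\lceil T-t\rceil-1$. Then $h(0,t+s)\le a$, so $-X\ge\Gamma(0,t;0,t+s)$. In both cases $vs\ge|Y|-v$, and therefore

$$|X|\ge Z:=\big((1-\varepsilon)|Y|-v-R\big)_+.\tag{10}$$

We next bound $|X|$ from above, in law. Let $\Lambda=C\log t$ be the term in (9). For $u\ge\Lambda$ put $s=\lfloor(u-\Lambda)/((1+\varepsilon)v)\rfloor$. If $s\le t$, then (9) with $t'=t-s$, followed by (3), gives

$$\mathbb P(X>u)\le\mathbb P\big(h(0,t-s)>a\big)+t^{-q}=\mathbb P(Y\ge vs)+t^{-q}.$$

If $s>t$, then $h(0,t)\le h(0,s)$, and (9) with $t'=0$ gives $\mathbb P(X>u)\le t^{-q}$. Taking complements in (9) with $t'=t$ gives

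$$\mathbb P(X<-u)\le\mathbb P\big(h(0,t+s)\le a\big)+t^{-q}=\mathbb P(Y<-vs)+t^{-q}.$$

Adding the two tails, we find that for every $u\ge0$,

$$\mathbb P(|X|>u)\le\mathbb P\big((1+\varepsilon)|Y|+\Lambda+2v>u\big)+2t^{-q}.$$

Integrate against $qu^{q-1}du$ up to $u=(2v+2B/\lambda)t$. Beyond this point $|X|>u$ forces $h(0,t)>u$, which has probability at most $e^{-\lambda u/2}$ by (8). The result is

$$\|X\|_q\le(1+\varepsilon)\|Y\|_q+C\log t.\tag{11}$$

It remains to combine the two bounds. By (10), $(1-\varepsilon)\|Y\|_q-C\le\|Z\|_q\le\|X\|_q$, and so $\|Y\|_q\le2\|X\|_q+C$. Together with (11) this gives

$$\|X\|_q-\|Z\|_q\le4\varepsilon\|X\|_q+C\log t.$$

Since $0\le Z\le|X|$, we have $(|X|-Z)^q\le|X|^q-Z^q$. Hence

$$\big\||X|-Z\big\|_q^q\le\|X\|_q^q-\|Z\|_q^q\le q\|X\|_q^{q-1}\big(4\varepsilon\|X\|_q+C\log t\big).$$

If $\varepsilon\|X\|_q\ge C\log t$, the right side is at most $5q\varepsilon\|X\|_q^q$. Otherwise $\||X|-Z\|_q\le\|X\|_q\le(C/\varepsilon)\log t$. Finally, $0\le|Y|-Z\le\varepsilon|Y|+v+R$. Altogether, with a new constant $C$,

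$$\|X-Y\|_q\le\big[(5q\varepsilon)^{1/q}+2\varepsilon\big]\|X\|_q+C\log t.$$

Choosing $\varepsilon$ small proves (6). ∎

*Proof of the Corollary.* Match a large time $t$ with $a=m(t)$. Conversely, match a large $a$ with the integer $t$ for which $m(t)\le a<m(t+1)$. In either case $a/t\to v$, and Lemma 4 gives $\|h(0,t)-a\|_2\le\sigma(t)+C\log t$. Theorem 3 with $q=2$ and the triangle inequality then give, for every $\delta>0$ and uniformly in $x$,

$$|\sigma(t)-v\tilde\sigma(a)|\le\delta\sigma(t)+C\log t,$$

$$|G(x,t)-v\tilde G(x,a)|\le2\delta\sigma(t)+C\log t.$$

The first bound proves (i). It also shows that, for $\beta>0$, $\sigma(t)=O(t^\beta)$ if and only if $\tilde\sigma(a)=O(a^\beta)$. When this holds and $t$ is of order $\ell^z$, the right side of the second bound is $\delta\,O(\ell^\alpha)+C\log\ell$. Since $\delta$ is arbitrary, (ii) follows. For (iii), (6) shows that the difference of the two fields tends to zero in $L^2$, uniformly in the site. ∎

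The duality also describes the bulk. In rows 1 and 3 a column receives material at unit rate and rises at speed $v$, so the ballistic deposit has density $1/v$. By (3) and Lemmas 2 and 3, this is the growth velocity of the partner. The density of corner-sticking cubes thus equals the long-time fraction of local minima in the time horizon model, which Ref. [11] estimated numerically as $0.24641$ for $d=1$.

Overhangs are dominant in these deposits. A backward path which always moves to the most recent arrival in its neighbourhood collects particles at rate $2d+1$. Hence $v\ge2d+1$, and at least two thirds of the deposit is empty. The partner, with the same exponents, has no empty space at all.

In summary, ballistic and restricted solid on solid deposition of exponential rods belong to the same universality class in every dimension, and the same is true of geometric rods in the matching Bernoulli rain. For particles of fixed size, the two models of Ref. [5] are equivalent to the two restricted models in rows 4 and 5 of Table 1. They are equally equivalent to the two ballistic models in those rows. Any true difference between their exponents would therefore also separate two models without overhangs, and two models with them. Whether the exponents are the same in different rows, as KPZ universality predicts, is not settled by these results.
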